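\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{paraga}[section]
\renewcommand{\theparaga}{{\bf\arabic{paraga}.}}
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}\noindent{\theparaga\ }}

\def\N{\mathbb N}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\J{\mathcal J}
\def\D{\mathcal D}
\def\eps{\varepsilon}

\title{\textbf{An elementary proof of improved exponential stability for quasi-convex Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the Bounemoura--Marco stability estimates for analytic and Gevrey perturbations of quasi-convex integrable Hamiltonians. Normal forms and the geometry of resonances are replaced by one explicit function of the orbit, whose derivative is exponentially small by the Schwarz lemma. In the Gevrey case we also obtain a smaller radius of confinement.
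\end{abstract}

\section{Introduction}

Consider a near-integrable Hamiltonian
\[ H(\theta,I)=h(I)+f(\theta,I), \qquad |f|\leq\eps\ll1, \]
in action-angle coordinates $(\theta,I)\in\T^n\times\R^n$, $n\geq2$. For $n\geq 3$ the actions may drift by an amount independent of $\eps$ (\cite{Arn64}). Nekhoroshev showed in \cite{Nek77} that such a drift is extremely slow when $H$ is analytic and $h$ is steep: there are exponents $a,b>0$ for which
\[ |I(t)-I_0|\leq C\eps^{b}, \qquad |t|\leq \exp(c\,\eps^{-a}). \]

For quasi-convex $h$, the values $a=b=(2n)^{-1}$ are due to Lochak and Neishtadt (\cite{Loc92}, \cite{LN92}) and to P\"oschel (\cite{Pos93}). Marco and Sauzin (\cite{MS02}) treated $\alpha$-Gevrey systems, for which $a$ is divided by $\alpha$. Bounemoura and Marco (\cite{BM11}) then found that one gains time by giving up some confinement. In the analytic case they obtained
\[ a=(2(n-1))^{-1}-\delta, \qquad b=(n-1)\delta, \]
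for arbitrarily small $\delta>0$. They observed that a drifting orbit must cross a simple resonance, and applied at the crossing the theorems of stability near resonances of \cite{Pos93} and \cite{MS02}. Most of the work lies in those theorems, which rest on iterated normal forms. Later J.~Zhang and K.~Zhang (\cite{ZZ17}) brought $a$ arbitrarily close to $(2(n-2))^{-1}$ for analytic systems with $n\geq3$, by combining the crossing argument with a normal form lemma and two stability theorems of \cite{Pos93}. We do not reprove that refinement.

The purpose of this paper is to prove the theorems of \cite{BM11} from scratch, using only calculus, elementary complex analysis and the box principle. There are two steps. First, near a periodic frequency we write down a function $W$ of the orbit, formula~(\ref{defW}) below, and check by differentiation that it is almost constant. This confines the actions. Second, when a ratio of two frequencies is rational, Dirichlet's approximation involves only $n-2$ numbers, and this produces the improved exponent. No normal form, resonance module or inverse function theorem is needed, and the Gevrey case follows by truncating a Taylor series.

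Several of the ideas are borrowed. The crossing of a rational ratio comes from \cite{BM11}. The use of periodic frequencies, and the gain of a dimension in Dirichlet's theorem on a resonance, come from \cite{Loc92}. Confinement by energy and convexity goes back to Benettin and Gallavotti (\cite{BG86}). The statements of Lemma~\ref{adiabatic} and Proposition~\ref{periodic} are essentially those of Neishtadt (\cite{Nei84}) and of Lochak and Neishtadt (\cite{LN92}). Closest to our proof of them is the discrete averaging of Gelfreich and Vieiro (\cite{GV24}, \cite{GV26}), from which we take the combination of finite differences with a complex small parameter. They prove the classical Nekhoroshev estimates for convex maps without normal forms, by building an interpolating vector field, correcting it to a Hamiltonian one, and comparing its flow with the map. In numerical analysis, Skeel and Hardy (\cite{SH01}) and Moan and Niesen (\cite{MN14}) evaluate a modified energy from differences along an orbit; \cite{MN14} uses the same weights as we do, but relies on the prior construction of a modified Hamiltonian. That antisymmetric sums are total derivatives is also familiar from multistep methods (\cite{HL04}). What we add is the exact identity~(\ref{derW}), which makes an approximating flow unnecessary, and the resulting direct route to the improved estimates.

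\section{Main results}

\paraga Throughout, $|\,.\,|$ is the supremum norm on vectors, $\T^n=\R^n/\Z^n$, $B=B(0,R)\subset\R^n$ is an open ball and $\D=\T^n\times B$. For $s>0$ put
\[ \D_s=\{(\theta,I)\in(\C^n/\Z^n)\times\C^n \;:\; |\mathrm{Im}\,\theta|<s,\ d(I,B)<s\}, \]
and let $|\,.\,|_s$ be the supremum norm on $\D_s$. We assume that $h$ is quasi-convex: for some $m>0$ and all $I\in B$,
\begin{equation}\label{QC}\tag{$QC$}
\nabla h(I)\neq0, \qquad \nabla^2h(I)v\cdot v\geq m|v|^2 \quad\text{whenever } \nabla h(I)\cdot v=0.
\end{equation}
In the analytic case our hypothesis on $H=h+f$ is
\begin{equation}\label{CA}\tag{$A$}
\begin{cases}
h,f \text{ are real on $\D$ and holomorphic on } \D_s,\\
h \text{ satisfies } (QC),\quad |h|_s\leq M,\quad |f|_s\leq\eps,
\end{cases}
\end{equation}
with $\eps>0$. As in \cite{BM11}, a positive constant is called \emph{stable} if it depends only on $n,R,s,M,m$. Note that our $M$ bounds $h$ on the complex domain. The parameters listed in \cite{BM11} bound only real derivatives of $h$, but a complex bound enters there too, through the constants of P\"oschel's theorem.

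\paraga We prove one estimate, in which the radius of confinement is a free parameter.

\begin{theorem}\label{main}
There are stable constants $c_1,c_2,\rho_0$ such that, if $H$ satisfies~(\ref{CA}) and $c_1\sqrt\eps\leq\rho\leq\rho_0$, then every solution with $I_0=I(0)\in B(0,R/2)$ satisfies
\[ |I(t)-I_0|\leq\rho, \qquad |t|\leq\exp\Big(c_2\big(\rho^2/\eps\big)^{\frac1{2(n-1)}}\Big). \]
\end{theorem}

Both parts of the main theorem of \cite{BM11} follow, the first by taking $\rho=\eps^{\delta(n-1)}$ and the second by applying Theorem~\ref{main} with the fixed radius $\min(\rho,\rho_0)$.

\begin{corollary}[Bounemoura--Marco]\label{BM}
Let $H$ satisfy~(\ref{CA}) and $I_0\in B(0,R/2)$. If $0<\delta\leq(2n(n-1))^{-1}$ and $\eps\leq\eps_0$, then
\[ |I(t)-I_0|\leq\eps^{\delta(n-1)}, \qquad |t|\leq\exp\Big(c_2\,\eps^{-\frac1{2(n-1)}+\delta}\Big). \]
If $0<\rho<R/2$ and $\eps\leq\tilde\eps_0$, then
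\[ |I(t)-I_0|\leq\rho, \qquad |t|\leq\exp\Big(c_3\,\eps^{-\frac1{2(n-1)}}\Big). \]
Here $\eps_0>0$ depends only on $n,R,s,M,m,\delta$, and $\tilde\eps_0,c_3>0$ only on $n,R,s,M,m,\rho$.
\end{corollary}

\paraga For $\alpha\geq1$ and $L>0$, the Gevrey norm of $f\in C^\infty(\D)$ is
\[ |f|_{\alpha,L}=\sum_{l\in\N^{2n}}L^{\alpha|l|}(l!)^{-\alpha}\sup_{\D}|\partial^lf|, \]
where $|l|$ is the length of the multi-index $l$. The hypothesis becomes
\begin{equation}\label{CG}\tag{$G$}
h \text{ satisfies } (QC),\quad |h|_{\alpha,L}\leq M,\quad |f|_{\alpha,L}\leq\eps,
\end{equation}
and stable constants now depend on $\alpha,L$ instead of $s$.

\begin{theorem}\label{mainG}
There are stable constants $c_1',c_2',\rho_0'$ such that, if $H$ satisfies~(\ref{CG}) and $c_1'\sqrt\eps\leq\rho\leq\rho_0'$, then every solution with $I_0\in B(0,R/2)$ satisfies
\[ |I(t)-I_0|\leq\rho, \qquad |t|\leq\exp\Big(c_2'\big(\rho^2/\eps\big)^{\frac1{2\alpha(n-1)}}\Big). \]
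\end{theorem}

A fixed $\rho$ gives the time exponent $(2\alpha(n-1))^{-1}$. For $0<\delta\leq(2\alpha n(n-1))^{-1}$, the choice $\rho=\eps^{\alpha\delta(n-1)}$ gives the time exponent $(2\alpha(n-1))^{-1}-\delta$. This contains the Gevrey theorem of \cite{BM11}, where the radius is the larger quantity $\eps^{2\delta/(5(n-1))}$. At the largest $\delta$ we recover both exponents of \cite{MS02}.

\paraga We write $u\lesssim v$ or $u=O(v)$ for $|u|\leq Cv$ with $C$ stable, and we set $B'=B(0,3R/4)$. Under either hypothesis, the derivatives of $h$ of order at most three are $O(1)$ on $B$, and conservation of energy shows that $h(I(t))$ varies by at most $2\eps$. We consider only $t\geq0$, since replacing $H(\theta,I)$ by $H(-\theta,I)$ reverses time. Finally, $\J$ denotes the standard symplectic matrix.

\section{The analytic case}

We first show that the averaged energy of a slow time-periodic system is almost conserved. Quasi-convexity turns this into stability near periodic frequencies. It then remains to see that a drifting orbit passes close to a suitable periodic frequency.

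\paraga For an integer $N\geq1$, introduce the weights of the central difference formula,
\[ b_j=\binom{2N}{N+j}\Big/\binom{2N}{N}, \qquad \gamma_j=(-1)^{j+1}\frac{b_j}{j}\quad(0<|j|\leq N). \]
Thus $\gamma_{-j}=-\gamma_j$ and $|\gamma_j|\leq1$. A difference of order $2N$ annihilates polynomials of lower degree, so
\begin{equation}\label{kill}
\sum_{|j|\leq N}(-1)^jb_jS(j)=0 \qquad\text{if } \deg S<2N.
\end{equation}
Taking $S=1$, and summing the identity $2jb_j=(N+j)b_j-(N+j+1)b_{j+1}$, we get respectively
\begin{equation}\label{sums}
\sum_{j=1}^N2j\gamma_j=1, \qquad \sum_{j=1}^Nj^2|\gamma_j|=\frac N2.
\end{equation}
The following lemma is the source of the exponential.

\begin{lemma}\label{small}
Let $P(u,w)$ be smooth, $1$-periodic in $u\in\R$ and holomorphic in the ball $|w|<\sigma$ of $\C^{2n}$, with $|\nabla P|\leq A$, the gradient being taken in $w$. Put
\[ \Gamma(w)=P(0,w)-P(0,0)-\nabla P(0,0)\cdot w. \]
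If $0<3A\mu N<\sigma$, the solution of $\dot w=\mu\J\nabla P(u,w)$, $w(0)=0$, satisfies
\[ \Big|\sum_{0<|j|\leq N}\gamma_j\Gamma(w(j))\Big|\leq 8nA\sigma Ne^{-2N}. \]
\end{lemma}

\begin{proof}
Replace $\mu$ by a complex number $z$ with $|z|<3\mu$. For $|u|\leq N$ the solution $w(u,z)=\sum_{d\geq1}w_d(u)z^d$ stays in the ball and is holomorphic in $z$. The sum to be estimated becomes a holomorphic function $E(z)$, bounded by $8nA\sigma N$. By the Schwarz lemma, it suffices to show that $E(z)=O(z^{2N+1})$ at the origin.

Let $\mathcal P_d$ be the space of polynomials in $u$ of degree at most $d$ whose coefficients are continuous $1$-periodic functions of $u$. Degrees add under products. Moreover, primitives of elements of $\mathcal P_{d-1}$ lie in $\mathcal P_d$, as one sees by splitting off the mean of each coefficient and integrating by parts. Now $\dot w_d$ is the coefficient of $z^{d-1}$ in $\J\nabla P(u,w(u,z))$. By induction, therefore, the components of $w_d$ lie in $\mathcal P_d$.

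At the integers $j$, then, $w_d(j)$ is an ordinary polynomial of degree at most $d$, and it vanishes at $j=0$. Since $\Gamma$ has no constant or linear term, the coefficient of $z^d$ in $\Gamma(w(j,z))$ is a polynomial in $j$ of degree at most $d$ which is divisible by $j^2$. Write it as $jS_d(j)$, so that $\deg S_d<d$ and $S_d(0)=0$. The coefficient of $z^d$ in $E$ is $-\sum_{|j|\leq N}(-1)^jb_jS_d(j)$, and by~(\ref{kill}) it vanishes for $d\leq2N$.
\end{proof}

\paraga We now construct the almost conserved quantity. For a function $G(t,y)$ which is $1$-periodic in $t$, let $\bar G(y)=\int_0^1G(t,y)\,dt$.

\begin{lemma}\label{adiabatic}
Let $U\subset\R^{2n}$ be convex and let $U_\sigma$ be its complex $\sigma$-neighbourhood. Let $G(t,y)$ be smooth, $1$-periodic in $t$, holomorphic in $y\in U_\sigma$ and real for real $y$, with $|\nabla G|\leq A$. There is $c=c(n,A,\sigma)>0$ such that, if $0<\mu\leq c$ and $\tau\leq e^{c/\mu}$, every solution $y:[0,\tau]\to U$ of
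\[ \dot y=\mu\J\nabla G(t,y) \]
satisfies $|\bar G(y(\tau))-\bar G(y(0))|\leq1$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $n,A,\sigma$. Let $N=\lfloor\kappa/\mu\rfloor$, where $\kappa$ is a small constant with $3A\kappa<\sigma$. As $|\dot y|\leq A\mu$, the solution extends to $[-N,\tau+N]$ within the convex set $U_\sigma\cap\R^{2n}$. Write $g(t)=G(t,y(t))$ and $X(t)=\nabla G(t,y(t))$, and define, for $0\leq t\leq\tau$,
\begin{equation}\label{defW}
\begin{split}
W_j(t)&=\int_{t-j}^{t}\Big[g(u)+g(u+j)-X(u)\cdot\big(y(u+j)-y(t)\big)\Big]du,\\
W(t)&=\sum_{j=1}^N\gamma_jW_j(t).
\end{split}
\end{equation}
By periodicity the integrand equals $2G(u,y(t))+O(\mu j)$, so that $W_j(t)=2j\bar G(y(t))+O(\mu j^2)$. Then~(\ref{sums}) gives
\begin{equation}\label{closeW}
W(t)=\bar G(y(t))+O(\mu N).
\end{equation}

Next we differentiate. Since $\J$ is antisymmetric, $X(u)\cdot\dot y(t)=-X(t)\cdot\dot y(u)$. The dependence of the integrand on $t$ therefore contributes $-X(t)\cdot(y(t)-y(t-j))$ to $\dot W_j$. Adding the boundary terms, we find
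\[ \dot W_j(t)=g(t+j)-g(t-j)-X(t)\cdot\big(y(t+j)-y(t-j)\big). \]
Put $\Gamma_t(w)=G(t,y(t)+w)-g(t)-X(t)\cdot w$. As $G(t\pm j,\cdot)=G(t,\cdot)$ and $\gamma_j$ is odd in $j$, we obtain the exact identity
\begin{equation}\label{derW}
\dot W(t)=\sum_{0<|j|\leq N}\gamma_j\,\Gamma_t\big(y(t+j)-y(t)\big).
\end{equation}
Lemma~\ref{small}, applied to $P(u,w)=G(t+u,y(t)+w)$, shows that $\dot W=O(Ne^{-2N})$. Hence, if $\tau\leq e^N$,
\[ \bar G(y(\tau))-\bar G(y(0))=O(\mu N)+O(Ne^{-N}). \]
Fix $\kappa$ so that the first term is at most $1/2$. Then choose $c$ so small that $\mu\leq c$ makes the second term at most $1/2$ and gives $c/\mu\leq N$.
\end{proof}

\paraga We turn to quasi-convexity. For a given $h$ the next lemma is obvious by compactness; its proof serves only to make the constants stable.

\begin{lemma}\label{gradient}
On $B'$ one has $1\lesssim|\nabla h|$.
\end{lemma}

\begin{proof}
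We use the Euclidean norm $\|\,.\,\|$, for which~(\ref{QC}) holds with $m'=m/n$. Suppose that $\|\nabla h(I)\|=\eta^2$ with $I\in B'$ and $\eta>0$ small. The largest eigenvalue $\lambda$ of $S=\nabla^2h(I)$ is at least $m'$; let $e$ be a corresponding unit eigenvector. At $I+\eta e$ the gradient is $\eta(\lambda e+O(\eta))$ and the Hessian is $S+O(\eta)$. So~(\ref{QC}) at that point gives $Sv\cdot v\geq m'-O(\eta)$ for unit vectors $v\perp e$. All eigenvalues of $S$ thus exceed $m'/2$, and for $\|v\|=\eta$,
\[ h(I+v)-h(I)\geq m'\eta^2/4-O(\eta^3)>0. \]
Then $h$ has a local minimum, which~(\ref{QC}) forbids.
\end{proof}

The following inequality will be used both to confine the actions and to make the frequency turn.

\begin{lemma}\label{convex}
There is a stable constant $\rho_1\leq R/8$ such that, if $I\in B'$, $|v|\leq\rho_1$ and $|h(I+v)-h(I)|\leq2\eps$, then
\[ -\nabla h(I)\cdot v\geq\frac m4|v|^2-3\eps. \]
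\end{lemma}

\begin{proof}
Let $\beta=\nabla h(I)\cdot v$. By Taylor's formula,
\[ \big|\beta+\tfrac12\nabla^2h(I)v\cdot v\big|\leq2\eps+O(|v|^3), \]
and in particular $\beta=O(\eps+|v|^2)$. By Lemma~\ref{gradient}, $v$ differs by $O(|\beta|)$ from a vector orthogonal to $\nabla h(I)$. So~(\ref{QC}) gives $\nabla^2h(I)v\cdot v\geq m|v|^2-O(|\beta||v|)$. Altogether $-\beta\geq\frac m2|v|^2-2\eps-O(\eps|v|+|v|^3)$, and it remains to take $\rho_1$ small.
\end{proof}

\paraga We can now prove stability near a periodic frequency $k/T$.

\begin{proposition}\label{periodic}
There are stable constants $\Lambda,\mu_0$ with the following property. Let $H$ satisfy~(\ref{CA}) and let $I_0\in B'$. Suppose that $T\geq1$, $k\in\Z^n$ and $0<\mu\leq\mu_0$ satisfy
\[ |T\nabla h(I_0)-k|\leq\mu, \qquad T\sqrt\eps\leq\mu. \]
Then $|I(t)-I_0|\leq\Lambda\mu/T$ for $0\leq t\leq e^{\mu_0/\mu}$.
\end{proposition}

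\begin{proof}
Put $r=\mu/T\leq\mu_0$ and $\omega_*=k/T$, so that $|\nabla h(I_0)-\omega_*|\leq r$ and $\eps\leq r^2$. Fix $\Lambda>0$ with $m\Lambda^2/4>n\Lambda+8$, and take $\mu_0\leq1$ with $(\Lambda+1)\mu_0\leq\rho_1$. Suppose that $|I(t)-I_0|$ first reaches $\Lambda r$ at a time $T\tau\leq e^{\mu_0/\mu}$.

Lift $\theta$ to $\R^n$ and set
\[ y(t)=(x(t),p(t))=\big(\theta(Tt)-tk,\ r^{-1}(I(Tt)-I_0)\big). \]
On $[0,\tau]$ this curve lies in $U=\R^n\times\{|p|\leq\Lambda\}$ and solves $\dot y=\mu\J\nabla G(t,y)$, where
\begin{equation}\label{defG}
G(t,x,p)=r^{-2}H(x+tk,I_0+rp)-r^{-1}\omega_*\cdot p
\end{equation}
is $1$-periodic in $t$. By Cauchy's estimates, the derivatives
\[ \partial_xG=r^{-2}\partial_\theta f, \qquad \partial_pG=r^{-1}\big(\nabla h(I_0+rp)-\omega_*+\partial_If\big) \]
are $O(1)$ on $U_{s/2}$. Lemma~\ref{adiabatic} thus applies if $\mu_0$ is small enough. Only $f$ depends on $t$ in~(\ref{defG}), so $|G-\bar G|\leq2\eps r^{-2}\leq2$, and we get
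\[ |G(\tau,y(\tau))-G(0,y(0))|\leq5. \]
Since $H$ is conserved, this says that $v=I(T\tau)-I_0$ satisfies $|\omega_*\cdot v|\leq5r^2$. As $|v|=\Lambda r$, it follows that $|\nabla h(I_0)\cdot v|\leq(n\Lambda+5)r^2$. Lemma~\ref{convex} now gives $m\Lambda^2/4\leq n\Lambda+8$, a contradiction.
\end{proof}

\paraga Write $\omega(t)=\nabla h(I(t))$. The last lemma says that somewhere along a drifting orbit, Dirichlet's theorem holds with the exponent $n-2$ in place of $n-1$.

\begin{lemma}\label{crossing}
Let $I_0\in B(0,R/2)$, $\rho\leq\rho_1$ and $24\eps\leq m\rho^2$. Suppose that $|I(t)-I_0|$ first reaches $\rho$ at time $t_1$. For every integer $Q\geq1$ there are $t_*\in[0,t_1]$, $T>0$ and $k\in\Z^n$ with
\[ |T\omega(t_*)-k|\leq Q^{-1}, \qquad \rho^{-1}\lesssim T\leq KQ^{n-2}\rho^{-1}, \]
where $K$ is a stable constant.
\end{lemma}

\begin{proof}
Let $v=I(t_1)-I_0$ and $\nu(t)=\omega(t)/|\omega(t)|$. Lemma~\ref{convex}, applied at each end of the segment $[I_0,I(t_1)]$, gives
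\[ -\omega(0)\cdot v\geq m\rho^2/8, \qquad \omega(t_1)\cdot v\geq m\rho^2/8. \]
Dividing by the norms of the frequencies and adding, we get $(\nu(t_1)-\nu(0))\cdot v\gtrsim\rho^2$. Hence $|\nu_i(t_1)-\nu_i(0)|\geq c\rho$ for some index $i$ and a stable constant $c$.

Let $q$ be the least integer greater than $(c\rho)^{-1}$. Since $c\rho\leq2$, we have $q\leq3(c\rho)^{-1}$. Some multiple of $1/q$ lies strictly between $\nu_i(0)$ and $\nu_i(t_1)$, so there is $t_*\in[0,t_1]$ with $q\nu_i(t_*)\in\Z$ and $|\nu_i(t_*)|<1$. Another component of $\nu(t_*)$ equals $\pm1$, because we use the supremum norm. Thus $q\nu(t_*)$ has two integer components. The box principle, applied to the other $n-2$, gives an integer $1\leq q'\leq Q^{n-2}$ and $k\in\Z^n$ with $|q'q\nu(t_*)-k|\leq Q^{-1}$. Take $T=q'q/|\omega(t_*)|$, and recall that $1\lesssim|\omega(t_*)|\lesssim1$.
\end{proof}

\paraga It remains to choose $Q$.

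\begin{proof}[Proof of Theorem~\ref{main}]
It is enough to obtain the radius $2\rho$. There is nothing to prove if $|I(t)-I_0|$ never reaches $\rho$. Otherwise, apply Lemma~\ref{crossing} with
\[ Q=\Big\lfloor\Big(\frac{\rho}{K\sqrt\eps}\Big)^{\frac1{n-1}}\Big\rfloor, \]
and put $\mu=Q^{-1}$. This choice gives $T\sqrt\eps\leq\mu$. If $\rho_0$ is small and $c_1$ is large, the hypotheses of that lemma hold, $T\geq1$, and $Q$ exceeds any prescribed stable constant. In particular $\mu\leq\mu_0$ and, since $T^{-1}\lesssim\rho$, also $\Lambda\mu/T\leq\rho$. Proposition~\ref{periodic}, started at time $t_*$, gives
\[ |I(t)-I(t_*)|\leq\rho, \qquad t_*\leq t\leq t_*+e^{\mu_0Q}. \]
On $[0,t_*]$ we have $|I(t)-I_0|\leq\rho$. So $|I(t)-I_0|\leq2\rho$ for $0\leq t\leq e^{\mu_0Q}$, and $Q\gtrsim(\rho^2/\eps)^{1/(2(n-1))}$.
\end{proof}

\section{The Gevrey case}

Analyticity was needed only to bound the right-hand side of~(\ref{derW}). That expression involves a short piece of orbit, along which $G$ can be replaced by a Taylor polynomial.

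\begin{lemma}\label{adiabaticG}
Let $U\subset\R^{2n}$ be convex. Let $G(t,y)$ be real, smooth and $1$-periodic in $t$, and suppose that for some $A\geq1$,
\begin{equation}\label{gevrey}
|\partial_y^l\nabla G|\leq A^{|l|+1}(|l|!)^\alpha, \qquad l\in\N^{2n},
\end{equation}
for $y$ in the real $1$-neighbourhood of $U$. There is $c=c(n,A,\alpha)>0$ such that the conclusion of Lemma~\ref{adiabatic} holds for $0<\mu\leq c$ and $\tau\leq\exp(c\mu^{-1/\alpha})$.
\end{lemma}

\begin{proof}
Constants now depend only on $n,A,\alpha$. Put
\[ N=\lfloor\kappa\mu^{-1/\alpha}\rfloor, \qquad \sigma=(2ne^2AN^{\alpha-1})^{-1}. \]
Then $\mu N\leq\kappa^\alpha N^{1-\alpha}$, so $6A\mu N<\sigma<1$ if $\kappa$ is small. Define $W$ by~(\ref{defW}). Formulas~(\ref{closeW}) and~(\ref{derW}) used only the real bound $|\nabla G|\leq A$, and they remain valid. As before, it suffices to show that $\dot W=O(Ne^{-2N})$.

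Fix $t$. Let $F(u,w)=G(t+u,y(t)+w)$, and let $P(u,w)$ be its Taylor polynomial of degree $N$ at $w=0$. For $d\leq N$ and $|w|<\sigma$, by~(\ref{gevrey}), the term of degree $d$ in the Taylor series of $\nabla F$ is at most
\[ A^{d+1}(d!)^{\alpha-1}(2n\sigma)^d\leq Ae^{-2d}. \]
Hence $|\nabla P|\leq2A$ on the complex ball of radius $\sigma$. The same bound, applied to the Taylor remainder, gives $|\nabla F-\nabla P|\leq Ae^{-2N}$ on the real ball.

Let $w(u)$ and $\Gamma$ be associated with $P$ as in Lemma~\ref{small}. For $|u|\leq N$, both $w(u)$ and $y(t+u)-y(t)$ stay in the real ball, where $\nabla F$ is $2nA^2$-Lipschitz. Since $\mu N\leq1$, Gronwall's inequality shows that they differ by $O(e^{-2N})$. On the same ball, $\Gamma_t$ is $4nA$-Lipschitz and $\Gamma_t-\Gamma=O(e^{-2N})$. Therefore~(\ref{derW}) becomes
\[ \dot W(t)=\sum_{0<|j|\leq N}\gamma_j\Gamma(w(j))+O(Ne^{-2N}), \]
and Lemma~\ref{small}, with $2A$ in place of $A$, finishes the proof.
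\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainG}]
We check~(\ref{gevrey}) for the function $G$ of~(\ref{defG}), on $\R^n\times\{|p|<\Lambda+1\}$. By~(\ref{CG}),
\[ |\partial^lh|\leq ML^{-\alpha|l|}(l!)^\alpha, \qquad r^{-2}|\partial^lf|\leq L^{-\alpha|l|}(l!)^\alpha. \]
The first derivatives of $G$ are $O(1)$, as before. Each differentiation in $p$ brings a factor $r\leq1$, so in a derivative of order $d\geq2$ the term coming from $h$ carries the factor $r^{d-2}\leq1$. As $(d+1)!\leq2^dd!$, we get~(\ref{gevrey}) with a stable $A$.

Using Lemma~\ref{adiabaticG} in place of Lemma~\ref{adiabatic}, Proposition~\ref{periodic} holds under~(\ref{CG}) for $0\leq t\leq\exp(\mu_0\mu^{-1/\alpha})$. Lemmas~\ref{gradient}, \ref{convex} and~\ref{crossing} use only three real derivatives of $h$. The proof of Theorem~\ref{main}, with the same $Q$, now gives the radius $2\rho$ up to the time $\exp(\mu_0Q^{1/\alpha})$.
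\end{proof}

\end{document}
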